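\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{Lengthening a Simplex, One Altitude at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\vol{{\rm volume}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Schwartz's sharp bound on the
growth of the volume of a tetrahedron when all its edges are lengthened
by the same amount. The proof works in every dimension. It shows that
each altitude grows at least as fast as that of a regular simplex.
\end{abstract}

\section{Introduction}

Daryl Cooper asked what happens when one adds $1$ to each of the six edge
lengths of a tetrahedron. Do the new numbers belong to a tetrahedron, and
is it bigger than the old one? Richard Schwartz [{\bf S}] answered both
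questions, with a sharp estimate.

To state his result, call a list $D=\{d_{ij}\mid 0\leq i<j\leq n\}$
{\it simplicial\/} if $d_{ij}=\|V_i-V_j\|$ for some distinct points
$V_0,\dots,V_n\in\R^n$. When $n=3$, call it {\it tetrahedral\/}. We allow
the simplex to be {\it flat\/}, meaning that it has volume $0$. We write
$D+t=\{d_{ij}+t\}$.

\begin{theorem}[Schwartz]
\label{main}
If $D$ is tetrahedral, then so is $D+1$. The corresponding tetrahedra
$\Delta_0$ and $\Delta_1$ satisfy
$$\vol(\Delta_1)\geq
\bigg(1+\frac{6}{\sum_{i<j}d_{ij}}\bigg)^3\,\vol(\Delta_0).$$
\end{theorem}

We will prove this as the case $n=3$, $t=1$ of the following result.

\begin{theorem}
\label{general}
Let $D$ be the list of edge lengths of an $n$-simplex $\Delta_0$, possibly
flat, with distinct vertices. Let $\mu$ be the average of the $d_{ij}$.
For every $t>0$, the list $D+t$ belongs to a non-flat $n$-simplex
$\Delta_t$, and
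$$\vol(\Delta_t)\geq\bigg(1+\frac{t}{\mu}\bigg)^n\,\vol(\Delta_0).$$
Equality holds exactly when $\Delta_0$ is regular.
\end{theorem}

Schwartz deduces Theorem \ref{main} from a polynomial inequality for the
Cayley-Menger determinant and its derivative, which he certifies by a
computer calculation with thousands of subdivision steps. I know of no
other proof. The appendix of [{\bf S}] contains an argument of Peter Doyle
and Igor Rivin which shows, in all dimensions, that $\Delta_t$ exists and
that its volume increases. That argument does not give the sharp rate. We
borrow its two ingredients: Schoenberg's theorem that the square roots of
Euclidean distances are Euclidean distances [{\bf Sc2}], and the addition
of simplices through their squared edge lengths (see [{\bf R}]).

Our main idea is to estimate altitudes rather than volumes. For
$k=1,\dots,n$, let $h_k$ be the distance from $V_k$ to the affine span of
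$V_0,\dots,V_{k-1}$. Define the {\it normalized altitude\/}
\begin{equation}
\ell_k(D)=\sqrt{\frac{2k}{k+1}}\ h_k.
\end{equation}
The factor is chosen so that, in a regular simplex, every $\ell_k$ equals
the edge length. The volume is $h_1\cdots h_n/n!$, so
\begin{equation}
\label{product}
\vol(\Delta_0)=c_n\,\ell_1(D)\cdots\ell_n(D),
\end{equation}
where $c_n>0$ depends only on $n$. Theorem \ref{general} comes from
Equation \ref{product}, Jensen's inequality, and the next result.

\begin{theorem}
\label{alt}
For $D$ and $\mu$ as above, and for all $k$ and all $t>0$,
$$\ell_k(D+t)\geq\ell_k(D)+t,
\hskip 30pt \ell_1(D)+\dots+\ell_n(D)\leq n\mu.$$
\end{theorem}

In \S 2 we reduce everything to Lemma \ref{key}, which compares the
altitudes of a simplex with those of the simplex having edge lengths
$\sqrt{d_{ij}}$. In \S 3 we prove this lemma by expanding a square and
applying the Cauchy-Schwarz inequality. For triangles, the lemma is the
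classical Finsler-Hadwiger inequality [{\bf FH}]. I have not found the
general case in the literature. The paper is self-contained, and the
references serve only to give credit.

The paper [{\bf S}] also treats lists which satisfy the triangle
inequalities but belong to no tetrahedron, and it studies the lengthening
of selected edges. Theorem \ref{main} does not involve these topics, and
we do not reprove those results. It would be interesting to know whether
altitudes explain them as well.

\section{Altitudes}

\subsection{Lists and Quadratic Forms}

We regard a list $A=\{a_{ij}\}$ as a symmetric matrix with zero diagonal.
We write $A^2=\{a_{ij}^2\}$, and we let $E$ be the list with $a_{ij}=1$
for all $i\neq j$. Let $e_0,\dots,e_n$ be the standard basis of
$\R^{n+1}$. Following [{\bf Sc1}], we attach to $A$ the quadratic form
\begin{equation}
Q_A(x)=-\frac12\sum_{i,j}a_{ij}x_ix_j
\hskip 15pt {\rm on} \hskip 15pt
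H=\Big\{x\in\R^{n+1}\ \Big|\ \sum x_i=0\Big\}.
\end{equation}
This form depends linearly on $A$, and $Q_E(x)=\frac12\sum x_i^2$.

Say that points $P_0,\dots,P_n$ of a Euclidean space {\it realize\/} $A$
if $a_{ij}=\|P_i-P_j\|^2$. Note the square: the vertices of $\Delta_0$
realize $D^2$. The points $e_i/\sqrt2$ realize $E$. When the $P_i$ realize
$A$, we can expand $\|P_i-P_j\|^2$ and use $\sum x_i=0$ to get
\begin{equation}
\label{norm}
Q_A(x)=\Big\|\sum x_iP_i\Big\|^2\geq0.
\end{equation}
Conversely, suppose that $Q_A$ is positive definite. Then it makes $H$
into an $n$-dimensional Euclidean space. Since $Q_A(e_i-e_j)=a_{ij}$, the
affinely independent points $e_i-e_0$ realize $A$.

\subsection{Existence}

Fix a simplicial list $D$, with vertices $V_0,\dots,V_n$. We include the
standard integral-geometric proof of the following fact.

\begin{lemma}[Schoenberg]
\label{root}
The list $D$ is itself realizable.
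\end{lemma}

\startproof
For $(u,s)\in S^{n-1}\times\R$, let $\chi_i(u,s)$ be $1$ if $s$ lies
between $0$ and $u\cdot V_i$, and $0$ otherwise. By rotational symmetry,
there is a constant $c>0$, depending only on $n$, such that
$$\int_{S^{n-1}}\int_{\R}(\chi_i-\chi_j)^2\,ds\,du
=\int_{S^{n-1}}|u\cdot(V_i-V_j)|\,du=c\,d_{ij}.$$
So the functions $\chi_i/\sqrt c$ realize $D$, inside the finite
dimensional subspace of $L^2$ that they span.
\endproof

Squaring the entries of $D+t$ gives
\begin{equation}
\label{expand}
Q_{(D+t)^2}=Q_{D^2}+2t\,Q_D+t^2Q_E.
\end{equation}
On the right, the first two terms are non-negative by Equation \ref{norm}
and Lemma \ref{root}, and the third is positive definite. Hence $(D+t)^2$
is realized by a non-flat $n$-simplex. This is $\Delta_t$.

\subsection{Altitudes as Minima}

For $k=1,\dots,n$, let $H_k$ be the set of $x\in H$ with $x_k=1$ and
$x_i=0$ for $i>k$. For a realizable list $A$, define
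\begin{equation}
m_k(A)=\frac{2k}{k+1}\,\min_{x\in H_k}Q_A(x).
\end{equation}
By Equation \ref{norm}, the minimum is the squared distance from $P_k$ to
the affine span of $P_0,\dots,P_{k-1}$. In particular,
\begin{equation}
m_k(D^2)=\ell_k(D)^2.
\end{equation}
The form $Q_E=\frac12\sum x_i^2$ takes its minimum on $H_k$ at
$$z_k=e_k-\frac{e_0+\dots+e_{k-1}}{k},$$
where its value is $\frac12(1+\frac1k)$. Thus $m_k(E)=1$.

\begin{lemma}
\label{sum}
$m_1(D)+\dots+m_n(D)\leq n\mu$.
\end{lemma}

\startproof
Let $S_k=\sum_{i<j\leq k}d_{ij}$, with $S_0=0$. Evaluating at $z_k$, we get
$$m_k(D)\leq\frac{2k}{k+1}
\bigg(\frac{S_k-S_{k-1}}{k}-\frac{S_{k-1}}{k^2}\bigg)
=\frac{2S_k}{k+1}-\frac{2S_{k-1}}{k}.$$
The sum over $k$ telescopes to $2S_n/(n+1)=n\mu$.
\endproof

\subsection{Theorem \ref{alt} Modulo One Lemma}

Here is the lemma we will prove in \S 3.

\begin{lemma}
\label{key}
$\ell_k(D)\leq m_k(D)$ for $k=1,\dots,n$.
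\end{lemma}

Restrict Equation \ref{expand} to $H_k$, and bound each term on the right
from below by its own minimum. Together with Lemma \ref{key}, this gives
$$\ell_k(D+t)^2\geq\ell_k(D)^2+2t\,m_k(D)+t^2\geq\big(\ell_k(D)+t\big)^2.$$
This is the first statement of Theorem \ref{alt}. The second statement is
the combination of Lemmas \ref{sum} and \ref{key}.

\medskip
\noindent
{\bf Remark:\/}
The superadditivity of squared altitudes, used in the first step, is
classical. In determinantal form it is Bergstr\"om's inequality. See
[{\bf BB}, Chapter 2].

\subsection{Proof of Theorems \ref{main} and \ref{general}}

We have already seen that $\Delta_t$ exists and is not flat. If $\Delta_0$
is flat, the volume inequality is therefore strict. Otherwise, the numbers
$\ell_k=\ell_k(D)$ are positive. Their average $\ell$ is at most $\mu$, by
Theorem \ref{alt}. The function $s\mapsto\log(1+t/s)$ is strictly convex
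for $s>0$, because its second derivative is $s^{-2}-(s+t)^{-2}$. Equation
\ref{product}, Theorem \ref{alt}, and Jensen's inequality now give
\begin{equation}
\label{chain}
\frac{\vol(\Delta_t)}{\vol(\Delta_0)}
\geq\prod_{k=1}^n\bigg(1+\frac{t}{\ell_k}\bigg)
\geq\bigg(1+\frac{t}{\ell}\bigg)^n
\geq\bigg(1+\frac{t}{\mu}\bigg)^n.
\end{equation}

If equality holds throughout, then every $\ell_k$ equals $\mu$. In
particular $d_{01}=\ell_1=\mu$. The numbering of the vertices was
arbitrary, so all the edges have length $\mu$. Conversely, when $\Delta_0$
is regular, $\Delta_t$ is a copy of $\Delta_0$ scaled by $1+t/\mu$, and
equality holds. This proves Theorem \ref{general}.

When $n=3$ we have $\mu=\frac16\sum_{i<j}d_{ij}$, and setting $t=1$ gives
Theorem \ref{main}.

\section{The Square Root Simplex}

It remains to prove Lemma \ref{key}. The plan is to find the vector of
$H_k$ which minimizes $Q_D$, and to use it as a test vector for $Q_{D^2}$.

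\subsection{The Test Vector}

Let $P_0,\dots,P_n$ realize $D$, as in Lemma \ref{root}. Let $W$ be the
affine span of $P_0,\dots,P_{k-1}$, and put the origin at the point of $W$
closest to $P_k$. Then $W$ is a linear subspace of dimension at most
$k-1$, and $P_k$ is perpendicular to it. Setting $\eta=\|P_k\|^2$, we have
\begin{equation}
\label{eta}
m_k(D)=\frac{2k}{k+1}\,\eta.
\end{equation}
From now on, the indices $i$ and $j$ run through $0,\dots,k-1$. Since the
origin lies in $W$, there are real numbers $w_i$, possibly negative, with
\begin{equation}
\label{weights}
\sum w_i=1,\hskip 30pt \sum w_iP_i=0.
\end{equation}
Our test vector is $x=e_k-\sum w_ie_i\in H_k$. By definition,
\begin{equation}
\label{test}
Q_{D^2}(x)=\sum_i w_id_{ik}^2-\frac12\sum_{i,j}w_iw_jd_{ij}^2.
\end{equation}

\subsection{Proof of Lemma \ref{key}}

Put $r_i=\|P_i\|^2$. Then
$$d_{ik}=\eta+r_i,\hskip 30pt d_{ij}=r_i+r_j-2P_i\cdot P_j.$$
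Consider the symmetric operator $M(v)=\sum w_i(P_i\cdot v)P_i$ on $W$. Let
$\lambda_1,\dots,\lambda_{k-1}$ be its eigenvalues, padded with zeros if
$\dim W<k-1$. The traces of $M$ and $M^2$ are
$$\tau=\sum_a\lambda_a=\sum_i w_ir_i,\hskip 30pt
\sigma=\sum_a\lambda_a^2=\sum_{i,j}w_iw_j(P_i\cdot P_j)^2.$$
Using Equation \ref{weights}, we expand the two sums in Equation
\ref{test}:
\begin{align*}
\sum_i w_id_{ik}^2&=\sum_i w_ir_i^2+\eta^2+2\eta\tau,\\
\frac12\sum_{i,j}w_iw_jd_{ij}^2&=\sum_i w_ir_i^2+\tau^2+2\sigma.
\end{align*}
In the second line, the terms $r_i(P_i\cdot P_j)$ and $r_j(P_i\cdot P_j)$
contribute nothing because $\sum w_iP_i=0$. Subtracting, we find that
\begin{equation}
\label{identity}
Q_{D^2}(x)=2\eta^2-\big[(\eta-\tau)^2+2\sigma\big].
\end{equation}
Now write $\eta=(\eta-\tau)+\lambda_1+\dots+\lambda_{k-1}$. The
Cauchy-Schwarz inequality gives
$$\eta^2\leq\bigg(1+\frac{k-1}{2}\bigg)
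\big[(\eta-\tau)^2+2\lambda_1^2+\dots+2\lambda_{k-1}^2\big].$$
So the bracket in Equation \ref{identity} is at least $2\eta^2/(k+1)$, and
$Q_{D^2}(x)\leq 2k\eta^2/(k+1)$. By Equation \ref{eta},
$$\ell_k(D)^2\leq\frac{2k}{k+1}\,Q_{D^2}(x)
\leq\bigg(\frac{2k}{k+1}\,\eta\bigg)^2=m_k(D)^2.$$
Since $m_k(D)\geq0$, this proves Lemma \ref{key}, and with it all the
theorems in the introduction.

\medskip
\noindent
{\bf Remark:\/}
For a triangle with sides $a,b,c$ and area $T$, Heron's formula turns the
case $k=2$ of Lemma \ref{key} into
$$4\sqrt3\,T\leq 2(ab+bc+ca)-(a^2+b^2+c^2).$$
This is the Finsler-Hadwiger inequality mentioned in \S 1.

\section{References}

\noindent
[{\bf BB}] E. F. Beckenbach and R. Bellman, {\it Inequalities\/},
Springer-Verlag (1961)

\medskip\noindent
[{\bf FH}] P. Finsler and H. Hadwiger, {\it Einige Relationen im
Dreieck\/}, Comment. Math. Helv. {\bf 10} (1937) pp 316--326

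\medskip\noindent
[{\bf R}] I. Rivin, {\it Some observations on the simplex\/} (2003)
arXiv:math/0308239

\medskip\noindent
[{\bf S}] R. E. Schwartz, {\it Lengthening a Tetrahedron\/} (2014)
arXiv:1407.4104

\medskip\noindent
[{\bf Sc1}] I. J. Schoenberg, {\it Remarks to Maurice Fr\'echet's article
``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es
vectoriellement applicable sur l'espace de Hilbert''\/}, Ann. of Math.
{\bf 36} (1935) pp 724--732

\medskip\noindent
[{\bf Sc2}] I. J. Schoenberg, {\it On certain metric spaces arising from
Euclidean spaces by a change of metric and their imbedding in Hilbert
space\/}, Ann. of Math. {\bf 38} (1937) pp 787--793

\end{document}
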